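# One gadget suffices: dispersive guarding of offices is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fekete, Kobbe, Krupke, Mitchell, Rieck and Scheffer proved that it is NP-complete to decide whether an independent office-like polygon with integer vertices has a vertex guard set of dispersion distance 4. We give a simpler proof. Apart from straight connections, it uses a single gadget made of two unit squares. It needs no bends, and every position is given by a formula. The polygon constructed is a thin polyomino, so the same proof covers that case too.

## 1. The theorem and previous work

An *office-like polygon* [2, 3] is a connected union of axis-parallel rectangles called *rooms* and *corridors*. Each corridor joins two rooms through two of its opposite sides, its *doors*. Each door lies strictly inside a wall of its room. The rectangles are otherwise disjoint, and their corners are the vertices of the polygon.

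A point *sees* another point of a polygon $P$ if the axis-parallel rectangle they span lies in $P$. An office-like polygon is *independent* if no vertex of one corridor guards another corridor. A polyomino is *thin* if it contains no $2\times2$ square.

Distances are geodesic $L_1$-distances in $P$. A *solution* for $P$ is a set of vertices, called *guards*, that together see all of $P$ and have pairwise distances at least 4.

**Theorem** (Fekete et al. [3]). *Deciding whether an independent office-like polygon with holes and integer vertices has a solution is NP-complete. The same holds for thin polyominoes with holes.*

**Previous work.** Rieck and Scheffer [5] proved NP-completeness for distance 5 in thin polyominoes. The first statement of the Theorem is the main result of [3], and the second is a corollary there. The constant 4 is the smallest possible integer for offices, since distance 3 is always achievable [3].

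The only previous proof I know is that of [3]. It reduces from planar 3SAT with three occurrences per variable and follows a rectilinear embedding with bends. It uses five gadgets: banning, variable, two-literal clause, three-literal clause, and bending. Thin polyominoes need a second set of gadgets.

**What is new.** The contribution is the proof.

- There is one gadget, the *switch*. Variables and clauses are both chains of switches, and the same domino argument analyses both.
- There are no bends. Each occurrence of a variable is one straight corridor.
- Clauses with two and three literals are treated alike.
- One construction proves both statements. It shows hardness even when all rooms have height 1 and all corridors are vertical of width 1.

No result of [3] is used, but two ideas come from it. The switch is modelled on its two-state banning subpolygon. Also, as there, a clause can guard all but one of the corridors entering it. The separate result of [3] for rational coordinates is not treated here.

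**The source problem.** We reduce from the following standard problem, which was also used for Euclidean dispersive guarding in [4].

**Planar Monotone 3SAT** (de Berg and Khosravi [1]). *Satisfiability is NP-complete for CNF formulas with at most three literals per clause that are given with a crossing-free drawing of the following kind.*

- *The variables are disjoint segments of the $x$-axis.*
- *Each clause is a horizontal segment, joined to its variables by vertical segments called legs.*
- *Clauses above the axis have only positive literals, and clauses below it have only negative literals.*

## 2. The construction

### Preparing the drawing

We may assume that every variable occurs, and that each clause has two or three legs: a single leg can be doubled. Each clause segment runs from its first leg to its last.

The two half-planes can be deformed horizontally independently of each other. So we may also assume:

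**(A)** On each variable, all upward legs lie to the left of all downward legs.

Number the legs $1,\dots,N$ from left to right. Move leg $j$ to abscissa $60j+20t$, where $t\in\{0,1,2\}$ counts the earlier legs of the same clause. This keeps the order of the legs, so it creates no crossings. It gives:

**(B)** The legs are at distinct multiples of 20, and the distance between consecutive legs of a clause is congruent to 2 modulo 6.

Finally, move the clauses to heights $\pm10,\pm20,\dots$, keeping their sides and their vertical order.

### The polygon

A *switch* is a pair of unit-square corridors

$$S(a,y)=\big([a,a+1]\cup[a+2,a+3]\big)\times[y,y+1]$$

that join the same two rooms, one below and one above. The polygon $P$ has the following parts.

**Spine.** The axis becomes three rooms $[0,60N+60]\times[y,y+1]$, for $y=2,0,-2$. We call them the *upper*, *middle* and *lower* room.

**Variables.** Consider a variable whose first and last legs are at $u$ and $u'$. It becomes a zigzag of upper and lower switches,

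$$S(x-4,\,1)\quad\text{and}\quad S(x+1,\,-1)\qquad\text{for }x=u,\ u+10,\ \dots,\ u'.$$

**Clauses.** Consider a positive clause at height $h$ with legs at $p_1<\dots<p_m$. It becomes:

- a *front* room and a *back* room, $[p_1-5,\,p_m+6]\times[y,y+1]$ for $y=h$ and $y=h+2$;
- corridors $[p_i,p_i+1]\times[3,h]$ from the upper room to the front room, again called *legs*;
- two *end switches*, $S(p_1-4,\,h+1)$ and $S(p_m+2,\,h+1)$;
- for each $i<m$, the *inner switches* $S(a,h+1)$ with $a=p_i+3,\ p_i+9,\ \dots,\ p_{i+1}-5$, which fit exactly by (B).

For a negative clause at height $-h$, let the $p_i$ be the abscissas of its legs minus 1. Build the same structure and reflect it in the line $y=\frac12$. Its legs then end at the lower room.

```
                    L
upper room    ################################
                s s       s s       s s
middle room   ################################
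                     s s       s s       s s
lower room    ################################
                                       L


back room     #######################################
               s s    s s   s s     s s   s s    s s
front room    #######################################
                   L             L             L
```

*Top: a variable with one upward and one downward leg. Bottom: a positive clause, with fewer inner switches than in the construction. Each character is a unit square; `s s` is a switch and `L` is the end of a leg.*

Every leg has a *partner* switch in its variable, at horizontal gap 1:

- An upward leg spans $[x,x+1]$, and its partner is the upper switch spanning $[x-4,x-1]$.
- A downward leg spans $[x-1,x]$, and its partner is the lower switch spanning $[x+1,x+4]$.

The rooms and switches of a clause stay within 6 units horizontally and 3 units vertically of its segment. In the drawing, distinct legs are at least 20 apart and distinct heights are at least 10 apart. So there are no unintended contacts, and $P$ is a connected office-like polygon.

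Horizontally adjacent unit cells occur only inside rooms, and the rooms are disjoint and have height 1. Hence $P$ is a thin polyomino. Its coordinates are integers of magnitude $O(N)$, so it can be written down in polynomial time, even cell by cell.

## 3. Local rules

**Lemma 1.** *The polygon $P$ is independent. A set of vertices sees all of $P$ if and only if it contains a corner of every corridor and sees every room.*

*Proof.* By construction, the doors of any one room have pairwise disjoint $x$-ranges. Let $C=[a,a+1]\times[y,y']$ be a corridor. A horizontal ray from its centre stops at a wall of $C$. A vertical ray stops at the far wall of an adjoining room. Thus every rectangle in $P$ that contains the centre lies in $[a,a+1]\times[y-1,y'+1]$. The only vertices in this region are the corners of $C$. So only they see the centre, and each of them sees all of $C$. ∎

Fix a solution. Call switches and legs *pieces*. A piece adjoining a room $R$ *leans left in $R$* if there is a guard at its leftmost corner on the wall of $R$. *Leaning right* is defined likewise. No piece leans both ways in one room, since its width is at most 3.

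**Lemma 2.** *Every solution obeys three rules.*

- ***Flip.*** *A switch leans left in one of its two rooms and right in the other.*
- ***Push.*** *Two pieces whose facing corners in a room are at distance 3 do not both lean towards each other there.*
- ***Repel.*** *Suppose a leg and a switch adjoin opposite walls of a room at horizontal gap 1. If the leg has a guard in that room, then each leans away from the other there.*

*Proof.* Every pair of points compared below is joined by an $x$- and $y$-monotone path in $P$. Its distance is therefore $|\Delta x|+|\Delta y|$.

*Flip.* By Lemma 1, both squares of the switch carry a guard. These two guards lie in a $3\times1$ box and are at distance at least 4. So they are diagonally opposite corners of the box.

*Push.* Otherwise two guards would be at distance 3.

*Repel.* By Flip, the switch has a guard on its vertical side nearest to the leg. Between this guard and the guard of the leg we have $|\Delta x|\le2$ and $|\Delta y|\le2$, so both are equalities. The first equality says that the leg leans away. The second says that this guard of the switch is in the other room, so in the common room the switch leans away. ∎

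## 4. Proof of the Theorem

### A solution gives a satisfying assignment

**Claim 1.** *No variable has both an upward leg and a downward leg with a guard in the spine.*

Suppose some variable has both. By Repel, the partner of the upward leg leans left in the upper room, and the partner of the downward leg leans right in the lower room. By Flip, in the middle room the first leans right and the second leans left.

In the middle room, consecutive switches of the variable have facing corners at distance $2+1=3$. By Push, all its switches to the right of the first partner lean right there. By (A), these include the second partner, a contradiction.

**Claim 2.** *Every clause has a leg with no guard in its front room.*

Suppose all its legs have a guard there. By Repel at the two end switches, the first leg leans right and the last leg leans left.

From the first leg to the last, consecutive pieces have facing corners at distance 3 in the front room. This distance is $3+0$ between two switches and $2+1$ between a leg and a switch. By Push, all these pieces lean right, including the last leg, a contradiction.

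Now set a variable to true exactly when one of its upward legs has a guard in the spine. By Claim 2 and Lemma 1, every clause has a leg with a guard in the spine. If the clause is positive, the variable of that leg is true by definition. If it is negative, the variable is false by Claim 1. So every clause is satisfied.

### A satisfying assignment gives a solution

In each clause, select one leg whose literal is true. We put a guard at the spine end of each selected leg and at the clause end of every other leg. We put two diagonally opposite guards on every switch. Since every room adjoins a switch, every room and corridor then contains a guard, and all of $P$ is seen.

It remains to choose these guards at pairwise distances at least 4. It suffices to check ordinary $L_1$-distances, which are at most the geodesic ones. We use one observation:

**(∗)** If each step in a sequence of points is $(3,\pm1)$ or $(2,\pm2)$, then the points have pairwise distances at least 4.

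Indeed, one step has length 4, and two or more steps advance $x$ by at least 4.

*Variables.* For a true variable, let all switches lean right in the middle room. Their guards are

$$(x-4,\,2),\quad(x-1,\,1),\quad(x+1,\,-1),\quad(x+4,\,0)\qquad\text{for }x=u,\ u+10,\ \dots,\ u'.$$

This sequence satisfies (∗).

The selected legs of a true variable are upward legs. Give such a leg at $x$ the guard $(x+1,3)$. The only guards of this variable within horizontal distance 3 of it are $(x-1,1)$, $(x+1,-1)$ and $(x+4,0)$. They are at distances 4, 4 and 6.

For a false variable, rotate the pattern for each $x$ by $180^\circ$ about $(x,\frac12)$. This exchanges the upper and lower switch, and it exchanges the positions of an upward and a downward leg. The same check applies.

*Clauses.* By reflection, it suffices to treat a positive clause. Let its selected leg be at $p_s$. In the front room, let the end switches lean outwards. Let the inner switches and unselected legs lean towards the selected leg.

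To the left of the selected leg, the guards are, in order:

- $(p_1-4,\,h+1)$ and $(p_1-1,\,h+2)$;
- for each $i<s$, the guard $(p_i+1,\,h)$, followed by $(a,\,h+2)$ and $(a+3,\,h+1)$ for $a=p_i+3,\ p_i+9,\ \dots,\ p_{i+1}-5$.

This sequence satisfies (∗). By symmetry, so does the sequence to the right of the selected leg.

The left sequence ends at abscissa $p_s-2$, or at $p_s-1$ if $s=1$. The right sequence starts at $p_s+3$, or at $p_s+2$ if $s=m$. Since $m\ge2$, the two sequences are at least 4 apart.

*Different variables and clauses.* The guards of a variable lie in $[u-4,\,u'+4]\times[-2,3]$. Those of a clause lie in the bounding box of its two rooms. By the spacing of the drawing, any two of these boxes are at least 7 apart.

Thus $P$ has a solution if and only if the formula is satisfiable. The two guards of a switch are at distance exactly 4, so it does not matter whether one asks for dispersion distance exactly 4 or at least 4.

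### Membership in NP

Draw the horizontal and vertical lines through all vertices of the input polygon. This gives a grid of polynomial size. A vertex that sees the centre of a grid cell sees the whole cell, and shortest $L_1$-paths between vertices can be taken along the grid. So both coverage and distances of a proposed solution can be checked in polynomial time. This completes the proof of the Theorem. ∎
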